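\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Shear and dielectric spectra of highly viscous liquids at arbitrary dielectric strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buchenau's relation identifies the normalized dielectric spectrum of a weakly polar viscous liquid with its shear retardation spectrum. It is extended here to any dielectric strength $\Delta\epsilon$, for an arbitrary frozen spatial pattern of relaxation times. The Cole-Cole ratios of the two spectra agree after a rescaling by a known factor, within an explicit bound which holds at every frequency. No other formula built on the same data has a smaller worst-case error. For locally exponential relaxation, the bound is of second order in $\Delta\epsilon$, and the variance of the relaxation times obeys an exact sum rule. Corresponding bounds are derived for elastic interactions screened by the flow, and for jumps between inherent states with arbitrary interactions.
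\end{abstract}

\maketitle

Shear and dielectric measurements on the same sample \cite{niss} put the loss peak of the flow process at different frequencies. Buchenau \cite{b10} traced the difference to the comparison of a modulus with a susceptibility. He equated the dielectric spectrum with the retardation part of the shear compliance, and found agreement in two of four substances. The relation needs a small dielectric strength $\Delta\epsilon$, and it takes the equality of the two fluctuation spectra as a premise. What replaces it when the relaxing regions interact strongly?

The existing answers are fits or approximate formulas. The Gemant-DiMarzio-Bishop model holds only qualitatively \cite{niss}. Equal spectra have been used without correction up to $\Delta\epsilon=23$ \cite{b07}, and the later shear misfit model \cite{b18,b21} builds the dielectric spectrum from the shear processes with an adjustable cutoff. Polar liquids are commonly treated with local field formulas \cite{debye,glarum,fatuzzo,km}, heterogeneous ones with an effective medium \cite{schirmacher}. To our knowledge, none of these relations comes with an error bound. We derive a relation which does, first under Buchenau's premise and then under premises on the local dynamics alone.

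With $z=i\omega$, the normalized susceptibilities are \cite{ferry,b10}
\begin{equation}\label{chi}
\chi_s=\frac{1}{\Delta J}\left(\frac{1}{G(\omega)}-\frac1G-\frac1{z\eta}\right),\quad
\chi_\epsilon=\frac{\epsilon-\epsilon_{high}}{\Delta\epsilon}.
\end{equation}
Here $G$ is the high frequency modulus, $\eta$ the viscosity, $J_e^0=1/G+\Delta J$ the recoverable compliance, and $\Delta\epsilon=\epsilon_{low}-\epsilon_{high}$. The relation of Ref.~\cite{b10} is $\chi_\epsilon=\chi_s$. We work with the Cole-Cole ratio \cite{cole}
\begin{equation}
Y=\frac1\chi-1,
\end{equation}
which is $z\tau$ for a Debye process and has a positive real part for any broader superposition of Debye processes.

Two such ratios will be compared through their hyperbolic distance $d$ in the right half plane,
\begin{equation}\label{dist}
\exp d(Y,Y_0)=\frac{(|Y-Y_0|+|Y+\bar Y_0|)^2}{4\,{\rm Re}Y\ {\rm Re}Y_0},
\end{equation}
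the bar denoting complex conjugation. Its line element is $|dY|/{\rm Re}Y$. Therefore $d$ is unchanged by a common positive factor, is not increased by a common positive shift, and satisfies
\begin{equation}\label{log}
|\ln(Y/Y_0)|\le d(Y,Y_0),
\end{equation}
with equality on the real axis. A bound on $d$ controls both the modulus and the phase of $Y$.

All our results rest on one inequality. Consider a real Hilbert space, extended to complex vectors with the bilinear product $u\cdot v$. Let $e$ be a real unit vector, $P=1-ee^T$, and $\tau$ a bounded positive symmetric operator of local times. Without interaction, one has the bare spectrum
\begin{equation}
\phi(z)=e\cdot(1+z\tau)^{-1}e,\qquad Y_b=1/\phi-1 .
\end{equation}
The interaction is an operator $A=R+iX$, with $R\ge0$ and $X$ real and symmetric. For ${\rm Re}\,z\ge0$, the interacting problem will have the form
\begin{equation}\label{true}
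(A+z\tau)\psi=Ye,\qquad e\cdot\psi=1 .
\end{equation}
We compare it with the problem where $A$ is replaced by $C=c_0ee^T+cP$, with $c_0\ge0$, ${\rm Re}\,c>0$ and ${\rm Re}(z/c)\ge0$. Substitution shows that this has the solution
\begin{equation}\label{ref}
\psi_0=\frac{c\,e}{\phi(z/c)(c+z\tau)},\qquad Y_0=c_0+c\,Y_b(z/c).
\end{equation}

For any bounded complex function $u$, write $f=u(\tau)e=\alpha+i\beta$ with real $\alpha,\beta$, and set $w=A\alpha-i\,{\rm Im}(Cf)$. Suppose that $w$ always lies in the range of $R$, and that for some $Q\ge1$
\begin{equation}\label{cond}
\bar w\cdot R^{-1}w\le Q\ \bar f\cdot({\rm Re}\,C)f .
\end{equation}
We claim that then
\begin{equation}\label{lemma}
d(Y,Y_0)\le\ln Q .
\end{equation}

To prove it, multiply Eq.~(\ref{true}) by $\psi_0$ or $\bar\psi_0$, and the reference equation or its conjugate by $\psi$. With $z'={\rm Re}\,z$, this gives
\begin{align}
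Y-Y_0&=\psi_0\cdot(A-C)\psi,\label{minus}\\
Y+\bar Y_0&=\bar\psi_0\cdot(A+\bar C+2z'\tau)\psi .\label{plus}
\end{align}
In the same way, ${\rm Re}Y=\bar\psi\cdot(R+z'\tau)\psi$ and ${\rm Re}Y_0=\bar\psi_0\cdot({\rm Re}\,C+z'\tau)\psi_0$. Multiply Eq.~(\ref{minus}) by $\exp(i\theta)$ and Eq.~(\ref{plus}) by $\exp(-i\theta)$, choosing $\theta$ so that the two phases agree, and add. With $f=\exp(i\theta)\psi_0$,
\begin{equation}
|Y-Y_0|+|Y+\bar Y_0|=2\,|(w+z'\tau\bar f)\cdot\psi| .
\end{equation}
The Schwarz inequality and Eq.~(\ref{cond}) yield
\begin{align}
|(w+z'\tau\bar f)\cdot\psi|^2&\le(\bar w\cdot R^{-1}w+z'\bar f\cdot\tau f)\,{\rm Re}Y\nonumber\\
&\le Q\ {\rm Re}Y_0\ {\rm Re}Y .
\end{align}
By Eq.~(\ref{dist}), this is the claim. If one of the real parts vanishes, it shows $Y=Y_0$, and we set $d=0$.

For real $A$ and $C$, one has $w=A\alpha-iC\beta$, and the left side of Eq.~(\ref{cond}) is simply
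\begin{equation}\label{real}
\alpha\cdot A\alpha+C\beta\cdot A^{-1}C\beta .
\end{equation}

Let us apply this to a dynamically heterogeneous \cite{richert} polar liquid, with the local dielectric constant
\begin{equation}\label{loc}
\epsilon(x,z)=\epsilon_{high}+\Delta\epsilon\int\frac{\rho_x(d\tau)}{1+z\tau}.
\end{equation}
The normalized local spectra $\rho_x$ form an arbitrary pattern in a periodic cell of arbitrary size. We assume only that there is a finite longest time. The liquid is called locally exponential if each $\rho_x$ consists of a single time $\tau(x)$. The measured $\epsilon$ is one third of the trace of the effective tensor, which for an isotropic sample is the usual scalar.

Take as vectors the triples of polarization fields $p_j(x,\tau)$, one for each direction $j$ of the applied field. The scalar product is the average over $j$, $x$ and $\rho_x$, and $e$ is the triple of the three uniform unit fields. Then $\phi$ is the volume average of the local spectra. Let $S$ denote the average over $\rho_x$ at fixed $x$, and $\Gamma$ the projection on the longitudinal Fourier components with $\vec k\ne0$.

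Electrostatics gives the local field $E=e-\Gamma Sp/\epsilon_{high}$, and Eq.~(\ref{loc}) means $(1+z\tau)p=\Delta\epsilon\,E$. With
\begin{equation}
a=\epsilon_{low}/\epsilon_{high},\qquad \Pi=S^T\Gamma S,
\end{equation}
one obtains
\begin{equation}\label{res}
\chi_\epsilon=e\cdot[1+(a-1)\Pi+z\tau]^{-1}e .
\end{equation}
Since $SS^T=1$, $\Pi$ is an orthogonal projection, and $\Pi e=0$. Subtracting $ee^T$ from the operator in brackets, one sees that $Y_\epsilon$ solves Eq.~(\ref{true}) with $A=P+(a-1)\Pi$. On the range of $P$, the inverse is $A^{-1}=P-(1-1/a)\Pi$.

Now let $u(\tau)$ be real, with the average $\langle u\rangle=0$. The trace of $\Gamma$ is 1 for every $\vec k\ne0$, so Parseval's theorem gives
\begin{equation}
ue\cdot\Pi\,ue=\tfrac13\langle(Su)^2\rangle\le\tfrac13\langle u^2\rangle ,
\end{equation}
with equality in the locally exponential case. This is the step in which the geometry drops out. It follows that
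\begin{equation}\label{forms}
ue\cdot A\,ue\le c_+\langle u^2\rangle,\qquad ue\cdot A^{-1}ue\le\langle u^2\rangle/c_-,
\end{equation}
where
\begin{equation}\label{cpm}
c_+=\frac{a+2}{3},\qquad c_-=\frac{3a}{2a+1}
\end{equation}
for a locally exponential liquid, with equality in Eq.~(\ref{forms}). For general local spectra, $c_+$ is the same and $c_-$ is replaced by 1.

Choose $c_0=0$ and a real $c$. By Eqs.~(\ref{real}) and (\ref{forms}), condition (\ref{cond}) holds with $Q=\max(c_+/c,\,c/c_-)$. The choice $c=1$ gives
\begin{equation}\label{old}
d(Y_\epsilon,Y_b)\le\ln c_+ .
\end{equation}
Thus $\phi$ is the spectrum which one measures for $\Delta\epsilon\to0$, and Buchenau's premise reads $\phi=\chi_s$. The best choice, however, is the geometric mean,
\begin{equation}\label{cr}
c=\sqrt{c_+c_-},\qquad r=\tfrac12\ln(c_+/c_-),
\end{equation}
for which
\begin{equation}\label{bare}
d\big(Y_\epsilon(z),\,c\,Y_b(z/c)\big)\le r\qquad({\rm Re}\,z\ge0).
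\end{equation}

This gives the main result. {\it If the bare dipole spectrum equals the shear retardation spectrum, then for every dielectric strength, every geometry and every frequency}
\begin{equation}\label{fin}
\frac{\epsilon_{low}-\epsilon(\omega)}{\epsilon(\omega)-\epsilon_{high}}
=c\left[\frac{1}{\chi_s(i\omega/c)}-1\right]\exp\zeta,\quad|\zeta|\le r .
\end{equation}
The hyperbolic distance obeys the same bound. In the locally exponential case,
\begin{equation}\label{rexp}
c^2=\frac{a(a+2)}{2a+1},\qquad r=\frac12\ln\left[1+\frac{2(a-1)^2}{9a}\right].
\end{equation}
There is no new parameter, and $a\to1$ returns the relation of Ref.~\cite{b10}. Its error, Eq.~(\ref{old}), is of first order in $a-1$, while $r$ in Eq.~(\ref{rexp}) is of second order.

The constant $r$ is the best possible one for every $a$. To see this, take two times $\tau_1$ and $\tau_2$ with weights $v$ and $1-v$, and let $\tau_1\to0$, $\tau_2\to\infty$ at fixed $\omega$. An assemblage of coated spheres, with cores 1 and coatings 2 of volume fractions $v_1$ and $v_2$, has the exact dielectric constant \cite{hs,milton}
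\begin{equation}
\epsilon=\epsilon_2+\frac{3v_1\epsilon_2(\epsilon_1-\epsilon_2)}{3\epsilon_2+v_2(\epsilon_1-\epsilon_2)} .
\end{equation}
Fast cores in a slow coating give $Y_\epsilon=c_+(1-v)/v$. Slow cores in a fast coating give $Y_\epsilon=c_-(1-v)/v$, with $c_-$ from Eq.~(\ref{cpm}). Both processes present at every point give $Y_\epsilon=(1-v)/v$.

In both classes of liquids there are thus two samples with the same bare spectrum, $\epsilon_{low}$ and $\epsilon_{high}$, whose values of $\ln Y_\epsilon$ differ by $2r$ in the limit. Any prediction from these data misses one of the two by at least $r$. So {\it no relation between the two spectra, local field and effective medium formulas included, has a smaller worst-case error than Eq.~(\ref{fin})}. The first sample also attains the bound in Eq.~(\ref{old}).

Note that $c_+$ is the factor of the Lorentz field \cite{debye} and $c_-$ the one of Powles and Glarum \cite{glarum}. The two classical formulas are the extreme cases of a heterogeneous liquid.

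At low frequency, one gets an equality. Equation~(\ref{res}) can be written as $e\cdot(1+zT)^{-1}e$ with $T=A_1^{-1/2}\tau A_1^{-1/2}$ and $A_1=1+(a-1)\Pi$, so $\chi_\epsilon$ is again a superposition of Debye processes. Any such superposition has $Y=z\langle\tau\rangle-z^2\,{\rm var}\,\tau+O(z^3)$. On the other hand, Eq.~(\ref{true}) gives
\begin{equation}\label{exp}
Y_\epsilon=z\,e\cdot\tau e-z^2\,P\tau e\cdot A^{-1}P\tau e+O(z^3).
\end{equation}
For a locally exponential liquid, Eq.~(\ref{forms}) evaluates the last product. Under Buchenau's premise, therefore,
\begin{equation}\label{sum}
\langle\tau\rangle_\epsilon=\langle\tau\rangle_s,\qquad
\frac{{\rm var}_\epsilon\tau}{\langle\tau\rangle_\epsilon^2}
=\frac{2\epsilon_{low}+\epsilon_{high}}{3\epsilon_{low}}\ \frac{{\rm var}_s\tau}{\langle\tau\rangle_s^2},
\end{equation}
exactly and for any geometry.

If all bare dipole times are longer than the shear times by a factor $\kappa$, one replaces $\chi_s(z)$ by $\chi_s(\kappa z)$ in Eq.~(\ref{fin}). Then $\kappa$ is measured by the ratio of the mean times, and the second relation in Eq.~(\ref{sum}) is unchanged.

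So far we have identified the measured shear spectrum with a bare one, though the regions also interact elastically. We now drop this identification. Let the local compliance be
\begin{equation}
J(x,z)=J_0+\frac{\Delta J}{1+z\tau(x)},\qquad J_0=\frac1G+\frac1{z\eta},
\end{equation}
with a uniform bulk modulus $B$. We require only that the local shear times have the same distribution as the local dipole times. They need not sit in the same places.

The retarded strain $m$, a traceless tensor, obeys $(1+z\tau)m=\Delta J\,\sigma/2$, where $\sigma$ is the deviatoric stress. Its own stress field is the one of Eshelby \cite{eshelby}. For a Fourier component with $\vec k$ along the axis 3, force balance makes the 13, 23 and 33 components of the full stress vanish. Compatibility makes the 11, 22 and 12 components of the total strain vanish. So $m_{13}$ and $m_{23}$ cause no stress, the two shears in the 12 plane cause the stress $-2m/J_0$, and the uniaxial component causes the deviatoric stress $-2m/[J_0+4/(3B)]$.

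Averaging over the five directions of the applied stress, one finds the compliance $J_0+\Delta J\chi_s$. The ratio $Y_s$ solves Eq.~(\ref{true}), where $Ae=0$, $A=1$ on the other uniform fields, and for each $\vec k\ne0$ the eigenvalues of $A$ are
\begin{gather}
a_1=a_2=1,\qquad a_3=a_4=1+\Delta J/J_0,\nonumber\\
a_5=1+\frac{\Delta J}{J_0+4/(3B)} .
\end{gather}
For $z\to0$ they tend to 1 and so does $\chi_s$. Hence $\eta$ and $\Delta J$ are the measured constants of Eq.~(\ref{chi}). For $z=i\omega$ with $\omega>0$, the eigenvalues $a_j=R_j+iX_j$ have $R_j\ge1$ and $X_j\ge0$.

Let $[F]$ be the mean of a function $F$ over the five eigenvalues. Parseval's theorem now gives $ue\cdot F(A)u'e=[F]\langle uu'\rangle$ for real $u,u'$ of zero average. Choose $c_0=0$ and $c=c_s=R_0+iX_0$, with
\begin{equation}
X_0=\frac{[X/R]}{[1/R]},\qquad R_0^2=\frac{[R+(X-X_0)^2/R]}{[1/R]} .
\end{equation}
With $\alpha'=P\alpha$ and $\beta'=P\beta$, one has $w=R\alpha'+i(X-X_0)\alpha'-iR_0\beta'$. The choice of $X_0$ removes the mixed term in $\bar w\cdot R^{-1}w$, and the choice of $R_0$ leaves $R_0^2[1/R](\alpha'^2+\beta'^2)$. Thus Eq.~(\ref{cond}) holds with $Q=R_0[1/R]$, and
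\begin{equation}\label{shear}
d\big(Y_s(i\omega),\,c_sY_b(i\omega/c_s)\big)\le r_s=\ln(R_0[1/R]).
\end{equation}

Since $X_0\ge0$, the point $z=i\omega c/c_s$ has ${\rm Re}\,z\ge0$, with $c$ from Eq.~(\ref{cr}). We may use Eq.~(\ref{bare}) there to eliminate the unknown bare spectrum:
\begin{equation}\label{both}
Y_s(i\omega)=\lambda\,Y_\epsilon(i\omega/\lambda)\exp\zeta,\qquad|\zeta|\le r+r_s ,
\end{equation}
where $\lambda=c_s/c$. This connects the two measured spectra with all dipolar and elastic interactions included. The dielectric function is needed only in the half plane where it is the Laplace transform of the measured response.

For an incompressible liquid, with $f_0=G\Delta J$ and the Maxwell time $\tau_M=\eta/G$, the error is
\begin{equation}
r_s=\frac12\ln\left[1+\frac{6}{25}\,\frac{f_0^2\,\omega^2\tau_M^2}{1+(1+f_0)\,\omega^2\tau_M^2}\right].
\end{equation}
For a typical \cite{b07} $f_0=2$, it is 0.005 at $\omega\tau_M=0.1$, 0.03 at $\omega\tau_M=0.3$, and never more than 0.14. The flow screens the elastic interaction at low frequency, where $c_s\to1$. In this model, Buchenau's premise is therefore a consequence for $\omega\tau_M\ll1$. In particular, $A=P+O(z)$ leaves both terms of the expansion (\ref{exp}) at their bare values on the shear side, so the sum rule (\ref{sum}) remains exact.

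The method does not depend on a continuum description. Consider a finite set of inherent states $i$, composed of the states of $N$ regions. Their equilibrium probabilities $\pi_i$ are arbitrary and may contain any interaction. A transition of region $x$ has the rate $\nu_{ij}/\tau_x$, with $\pi_i\nu_{ij}=\pi_j\nu_{ji}$, and all states are connected. The factors $\tau_x$ are independent, identically distributed, and bounded away from zero and infinity.

Our vectors are now the antisymmetric functions $h_{ij}$ on the transitions, which may also depend on the $\tau_x$. Their product is $\frac12\sum\pi_i\nu_{ij}h_{ij}h'_{ij}$, averaged over the $\tau_x$. The operator $\tau$ multiplies the transitions of region $x$ by $\tau_x$. For a state function $M$, let $(DM)_{ij}=M_j-M_i$, let $D^T$ be the adjoint with respect to $\pi$, and put $K=DD^T$.

Let a weak force $F$ couple to the increments $h_{ij}$, changing the logarithmic ratio of forward and backward rates by $Fh_{ij}/k_BT$. Write the occupations as $\pi_i(1+y_i)$ and the net currents as $\pi_i\nu_{ij}\dot n_{ij}$. The linearized master equation is $\tau\dot n=Fh/k_BT-Dy$, with $y=D^Tn$. The response $h\cdot n/F$ is therefore $h\cdot(K+z\tau)^{-1}h/k_BT$.

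For the dipole moment, $h=DM$, where $M=\sum m_x$ and each $m_x$ has zero mean and depends only on the state of region $x$. We use conducting boundaries, so that the force is the Maxwell field. For the strain, we take $h=DM+\xi$, with $M$ a sum of local strains of the same kind. The irreversible part $\xi$ is assumed to have no bias: $\sum_j\nu_{ij}\xi_{ij}=0$ for the transitions of each region.

Then $D^T\tau^{-1}\xi=0$, so that $(K+z\tau)^{-1}\xi=\tau^{-1}\xi/z$ is orthogonal to $DM$. This is the familiar splitting into a gradient and a martingale \cite{kv}. The part $\xi$ supplies exactly the viscous term, and both normalized spectra have the form
\begin{equation}
\chi=DM\cdot(K+z\tau)^{-1}DM/\langle M^2\rangle .
\end{equation}

Define four equal-time averages, two collective and two local ones,
\begin{align}
\gamma_0^-&=\frac{\|DM\|^2}{\langle M^2\rangle},&\gamma_0^+&=\frac{\langle(D^TDM)^2\rangle}{\|DM\|^2},\nonumber\\
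\gamma_1^-&=\frac{\|DM\|^2}{\sum\langle m_x^2\rangle},&\gamma_1^+&=\frac{\sum\langle(D^TDm_x)^2\rangle}{\|DM\|^2}.
\end{align}
The Schwarz inequality gives $\gamma_l^+\ge\gamma_l^-$, and $\gamma_1^-/\gamma_0^-$ is the Kirkwood factor. With $e=DM/\|DM\|$, the quantity $\gamma_0^-/\chi$ solves Eq.~(\ref{true}) for $A=K$.

The vector $u(\tau)e$ equals $D\sum u(\tau_x)m_x/\|DM\|$, so it lies in the range of $K$. For a state function $H$ of zero mean, $DH\cdot K^{-1}DH=\langle H^2\rangle$. The independence of the $\tau_x$ then gives
\begin{align}
ue\cdot K\,ue&=\gamma_0^+\langle u\rangle^2+\gamma_1^+\,{\rm var}\,u,\nonumber\\
ue\cdot K^{-1}ue&=\langle u\rangle^2/\gamma_0^-+{\rm var}\,u/\gamma_1^- .
\end{align}
Choose $c_0=\gamma_0$ and $c=\gamma_1$, where $\gamma_l=(\gamma_l^+\gamma_l^-)^{1/2}$. Equations~(\ref{real}) and (\ref{lemma}) show for $z=i\omega$ that
\begin{equation}\label{micro}
d\big(W(z),\,1/g+Y_b(z)\big)\le\delta=\tfrac12\max_l\ln(\gamma_l^+/\gamma_l^-),
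\end{equation}
with $W(z)=\gamma_0^-/[\gamma_1\chi(\gamma_1z)]$ and $g=\gamma_1/\gamma_0$.

The bare ratio $Y_b$ is the same for strain and dipole. If $g_\epsilon\ge g_s$, a positive shift and the triangle inequality eliminate it:
\begin{equation}\label{microfin}
d\big(W_s,\ W_\epsilon+1/g_s-1/g_\epsilon\big)\le\delta_s+\delta_\epsilon .
\end{equation}
In the opposite case, one exchanges the indices.

For $\delta=0$, $g$ is the Kirkwood factor and Eq.~(\ref{micro}) takes the form of the Kivelson-Madden relation \cite{km,mr}. For $\delta>0$, it bounds the error of that form. If the regions are independent and each jump draws the new local state from equilibrium, then $D^TDm_x=m_x$ and all four rates are 1. Equation~(\ref{microfin}) then reduces to $\chi_\epsilon=\chi_s$, which confirms the mechanism of complete decay suggested in Ref.~\cite{b10}.

\begin{table}[b]
\caption{Worst-case errors of $\ln Y_\epsilon$ in a locally exponential liquid: $\ln c_+$ for the relation $\chi_\epsilon=\chi_s$, and $r$ for Eq.~(\ref{fin}). The last column bounds the absolute error of $\chi_\epsilon$ in Eq.~(\ref{fin}).}
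\begin{ruledtabular}
\begin{tabular}{ccccc}
$a$&$c$&$\ln c_+$&$r$&$\tanh(r/4)$\\ \hline
1.1&1.032&0.033&0.0010&0.0003\\
2&1.265&0.288&0.053&0.013\\
5&1.784&0.847&0.269&0.067\\
10&2.390&1.386&0.515&0.128\\
20&3.276&1.992&0.806&0.199\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table I shows what Eq.~(\ref{fin}) means in practice. If $\tilde\chi$ is the predicted value, Eq.~(\ref{dist}) translates into
\begin{align}
|\chi_\epsilon-\tilde\chi|^2\le{}&2(\cosh r-1)({\rm Re}\chi_\epsilon-|\chi_\epsilon|^2)\nonumber\\
&\times({\rm Re}\tilde\chi-|\tilde\chi|^2).
\end{align}
The error vanishes on the Debye semicircle. It is largest for two points placed symmetrically about $\chi=1/2$, where it is $\tanh(r/4)$.

We do not refit any data, but the published dielectric strengths \cite{b07} locate the substances in the table, taking $\epsilon_{high}\approx2.5$. The four liquids of Ref.~\cite{b10} have $a\lesssim1.1$. There the dipolar interaction changes $Y_\epsilon$ by at most about 3\%, far too little to explain the shift of a decade found in polybutadiene.

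The next group, with $\Delta\epsilon\approx2$, comprises polyphenyl ether and decahydroisoquinoline. These lie outside the range of the old relation. For locally exponential relaxation, Eq.~(\ref{fin}) fixes their $\chi_\epsilon$ to about 0.01.

Tripropylene glycol has $a\approx10$. Even there the bound is narrow near the peak. As an example, take a locally exponential liquid with the Cole-Davidson spectrum $\chi_s=(1+z\tau_0)^{-1/2}$, whose loss never exceeds 0.354. At $\omega\tau_0=3c/4$, one has $cY_s(i\omega/c)=0.145+0.845i$. The allowed values of $\chi_\epsilon$ lie in a disc of radius 0.038 around $0.564-0.409i$.

The dielectric peak is thus higher than the shear peak in every geometry, and $\chi_\epsilon=\chi_s$ is excluded. By Eq.~(\ref{sum}), the relative variance drops from 0.5 to 0.35, the value for a Cole-Davidson exponent of 0.59. This has the direction of the observed narrowing with increasing $\Delta\epsilon$ \cite{paluch}, though orientational correlations also affect the measured width \cite{boehmer}.

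Our derivation owes much to the theory of composites. For real $z$, Eq.~(\ref{bare}) follows from the Hashin-Shtrikman bounds \cite{hs}. Circular bounds for complex moduli are known for several phases \cite{milton87} and for two viscoelastic phases \cite{mb}. The inequality (\ref{lemma}) is a form of the Cherkaev-Gibiansky principle \cite{cg}, and hyperbolic distances of resolvents are used in localization theory \cite{fhs}.

The step taken here is the trial field of Eq.~(\ref{ref}). It expresses the bound for a continuum of unknown phases through a single value of the bare spectrum, and this allows one to eliminate the bare spectrum between two experiments. Since Eq.~(\ref{bare}) holds for any $\phi$, it also supplies the dipolar correction if one prefers the bare spectrum of the shear misfit model \cite{b21}.

Some premises remain. The pattern of times is frozen during the relaxation. The continuum results take the local relaxation strengths to be uniform, and Eq.~(\ref{both}) takes the viscosity to be uniform as well. Strain and dipole must share their local times, which need not be true in a polymer with two kinds of monomers. Optimality has been proved for Eq.~(\ref{fin}), but not for the sums of errors in Eqs.~(\ref{both}) and (\ref{microfin}).

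To summarize, the restriction to weakly polar liquids can be removed at the price of one known scale factor and an error which is as small as the data permit. If measured spectra violate Eq.~(\ref{fin}), no arrangement of the heterogeneities and no dipolar coupling between them can account for it. The reason must then be sought in the local dynamics.

\end{document}
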